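\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\n}{{\bf n}}

\begin{document}

\begin{center}
{\Large\bf Solar neutrinos: exact bounds on conversion\\[1mm]
for an arbitrary density profile}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the exact lower limit of the $2\nu$ survival probability for an
extended source, over all density profiles with a given mean density in the
production region. The profile need not be adiabatic, monotonic or smooth.
The limit is reached with periodic thin layers, which convert $\nu_e$ more
strongly than the adiabatic MSW mechanism. At high energies they reduce the
oscillation contribution, $P-\sin^2\theta$, to $\kappa=0.693$ of its
adiabatic value, and no profile does better. A second bound includes the
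dispersion of density, and we extend it to the full $3\nu$ evolution. With the
JUNO parameters, the standard mean and dispersion of density, and decoupled
$\nu_3$, it gives $P>0.3209$ at 10 MeV and $P>0.386$ at 5 MeV. The adiabatic
values are 0.3214 and 0.388. So, the 10\% oscillation contribution at 10 MeV
is a lower bound, and no density structure with these two moments can make the
boron neutrino spectrum flat at the level measured by SNO.
\end{abstract}

\section{Introduction}

The JUNO experiment~\cite{juno} has measured the 1-2 oscillation parameters
without use of the Sun:
\be
\sin^2\theta=0.3036\pm0.0064,\qquad
\Delta m^2=(7.388\pm0.078)\cdot10^{-5}~{\rm eV}^2 .
\label{juno}
\ee
The solar data now test the mechanism of conversion~\cite{w,ms} and the medium
in which it occurs.

De Holanda and Smirnov~\cite{hs} quantified this mechanism in their analysis
of the SNO salt phase. For adiabatic propagation from a point with the
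potential $V$ they found the oscillation contribution to the survival
probability,
\be
\Delta P\equiv P-\sin^2\theta
=\frac14\cos2\theta\,\sin^22\theta\;\eta^2+O(\eta^3),
\qquad \eta\equiv\frac{\Delta m^2}{2EV}.
\label{hs}
\ee
Their conclusions included the following:
\begin{itemize}
\item at SNO energies $\Delta P$ is about 10\% of $\sin^2\theta$;
\item the spectrum turns up at low energies, and absence of the upturn would
require new physics;
\item $\Delta m^2<1.7\cdot10^{-4}$ eV$^2$ at $3\sigma$, since larger values
give too weak a conversion.
\end{itemize}
These statements use the smooth profile of the Standard Solar Model (SSM).
Smooth profiles are also used in the present fits~\cite{sk,nufit} and in the
determinations of the core density from neutrinos~\cite{npz,dg}. The
oscillation length in the core, however, is only about 200 km, and the density
is not resolved on this scale~\cite{burgess}.

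Departures from the smooth profile have been treated in two ways. Parke's
formula~\cite{parke} shows that jumps between the eigenstates can only
increase $P$ for neutrinos born above the resonance. It omits the interference
of the eigenstates at production, which is not justified if the density in the
source varies over an oscillation length. Studies of density
noise~\cite{burgess,noise,noise26} also find weaker conversion, but for
particular random ensembles. On the other hand, periodic profiles are known to
enhance conversion~\cite{param}. So, neither approach gives a bound valid for
all profiles. The closest extremal problem known to us is the minimum width
condition of Lunardini and Smirnov~\cite{ls}. It concerns a point source and
was checked on several families of profiles.

In this paper we derive such bounds. After formulating the problem (sec.~2),
we find the strongest conversion possible at a given mean density (sec.~3).
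This is our main result, eqs.~(\ref{main}) and (\ref{closed}). In sec.~4 the
dispersion of density is included, and in sec.~5 the 1-3 mixing. Consequences
for the boron neutrinos are given in sec.~6 and conclusions in sec.~7. We
perform no new fit and do not improve on the precision of (\ref{juno}).

\section{Conversion with an extended source}

Let $c\equiv\cos2\theta$ and $s\equiv\sin2\theta$, with $0<\theta<\pi/4$, and
let $k\equiv\Delta m^2/2E>0$. On each ray directed to the Earth we use the
coordinate $t=kx$ and the potential $v(t)=V/k$. The only conditions on $v$ are
that it is non-negative, integrable, and zero outside the Sun.

A neutrino state is represented by a unit vector $\n=(X,Y,Z)$, with $Z=1$ for
$\nu_e$. It obeys
\be
\dot X=-(v-c)Y,\qquad \dot Y=(v-c)X-sZ,\qquad \dot Z=sY .
\label{bloch}
\ee
The state $\nu_2$ corresponds to ${\bf b}=(s,0,-c)$. Take the solution which
equals ${\bf b}$ after the exit from the Sun. By unitarity, $\nu_e$ born at
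the point $t$ leaves as $\nu_2$ with the probability $(1+Z(t))/2$. As usual,
the mass states are incoherent at the Earth. The day-time survival probability
is then
\be
P=\frac12\left(1-c\av Z\right),\qquad
\Delta P=\frac c2\left(1-\av Z\right).
\label{prob}
\ee
Here $\av{\dots}$ is the average with the normalized distribution of sources
$G({\bf r})$.

We take $G$ absolutely continuous along the rays and vanishing at their ends.
Its size $L$ is defined by
\be
\frac1{L^2}\equiv\int\frac{(\partial_xG)^2}{G}\,d^3r,\qquad
\xi\equiv\partial_t\ln G,\qquad
\epsilon\equiv\av{\xi^2}^{1/2}=\frac1{kL}.
\label{eps}
\ee
For a Gaussian, $L$ is the standard deviation. The radial distribution of the
boron neutrino sources peaks at $0.043R_\odot$~\cite{hs}. A Gaussian with this
peak has $L=0.03R_\odot$, so that $\epsilon=2.6\cdot10^{-3}$ at 10 MeV. From
now on $\eta$ refers to the mean potential $\bar V\equiv\av V$:
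\be
\bar v\equiv\av v=\bar V/k=1/\eta .
\ee

\section{The strongest conversion at a given mean density}

\subsection{Periodic layers}

Eq.~(\ref{bloch}) combines two rotations. In vacuum $\n$ rotates around
${\bf b}$. Writing
\be
\n=(-s\cos\chi+c\sin\chi\cos\alpha,\ \ \sin\chi\sin\alpha,\ \
c\cos\chi+s\sin\chi\cos\alpha),
\label{vac}
\ee
we have $\dot\chi=0$ and $\dot\alpha=-1$. In an infinitely thin layer of matter
$\n$ rotates around the $Z$ axis. Writing
\be
\n=(\rho\cos\beta,\ \rho\sin\beta,\ Z),\qquad \rho\equiv\sqrt{1-Z^2},
\label{lay}
\ee
we find that $\beta$ increases by the phase of the layer, $\int v\,dt$. On the
hemisphere $Y>0$ all three angles lie in $(0,\pi)$, and $\cot\beta=X/Y$ gives
\be
s\cot\chi=c\cos\alpha-\sin\alpha\cot\beta .
\label{chi}
\ee
So, every pair $0<\alpha,\beta<\pi$ labels one point of this hemisphere.

A vacuum gap of length $2\alpha$ carries this point to its mirror image
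$(X,-Y,Z)$, and a layer with the phase $2\beta$ brings it back. We thus have a
periodic solution in a ``comb'' of equal layers, with the mean potential
$\beta/\alpha$. According to (\ref{vac}), the average of $Z$ over a period is
\be
\zeta(\alpha,\beta)=c\cos\chi+s\sin\chi\,\frac{\sin\alpha}{\alpha}.
\label{zeta}
\ee
Eliminating $\chi$ by (\ref{chi}) we get
\be
\zeta=\frac{R}{\sqrt{R^2+s^2}},\qquad R\equiv\frac{1-cm}{\sqrt{m^2+\gamma^2}},
\label{zetaR}
\ee
where
\be
m\equiv\alpha\cot\beta+c\,(1-\alpha\cot\alpha),\qquad
\gamma^2\equiv\frac{\alpha^2}{\sin^2\alpha}-1 .
\label{mg}
\ee
For $\alpha\to0$ at fixed $v=\beta/\alpha$ the comb becomes a uniform medium.
In this limit $R\to v-c$, and
\be
\zeta\to\zeta_{ad}(v)\equiv\frac{v-c}{\sqrt{(v-c)^2+s^2}}=-\cos2\theta_m ,
\label{ad}
\ee
which turns (\ref{prob}) into the adiabatic formula.

\subsection{The bound}

Let us call a straight line $A+\mu v$ {\it admissible} if
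\be
A\geq c,\qquad \mu\geq0,\qquad
A+\mu\,\frac\beta\alpha\geq\zeta(\alpha,\beta)
\quad\mbox{for all}\quad 0<\alpha,\beta<\pi .
\label{adm}
\ee
Let $\Gamma(v)$ be the infimum of $A+\mu v$ over these lines. In other words,
$\Gamma$ is the concave envelope of the comb points $(\beta/\alpha,\zeta)$ and
of the point $(0,c)$, which describes $\n=-{\bf b}$ in vacuum. The main result
is the following.

\medskip\noindent
{\it For every density profile and every source,}
\be
\left|P-\frac12\right|\leq\frac c2\left[\,\Gamma(\bar v)+s\,\epsilon\,\right].
\label{main}
\ee
{\it The function $\Gamma$ is optimal. For each $v>0$ there is a sequence of
profiles and sources with $\epsilon\to0$, $\bar v\to v$ and
$P\to[1-c\,\Gamma(v)]/2$.}

\subsection{Derivation}

We fix an admissible line and construct a continuous function $F(\n)$, with
$|F|\leq s$, whose change along any solution of (\ref{bloch}) satisfies
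\be
\Delta F\leq\int(A+\mu v-Z)\,dt .
\label{goal}
\ee
Bounding averages by an auxiliary function is a known method (see,
{\it e.g.},~\cite{tgd}). The task is to find a function which gives the exact
limit.

\medskip\noindent
{\it 1). The function.}
Consider the closed hemisphere $Y\geq0$ and define
\be
u\equiv sX-cZ=-\cos\chi,\qquad h\equiv\mu\beta-sY,\qquad h_-\equiv\min(h,0).
\ee
We set $h_-=0$ at the poles $Z=\pm1$. Since $-sY\leq h_-\leq0$, the function
$h_-$ is continuous and vanishes at $Y=0$. Eqs.~(\ref{zeta}) and (\ref{adm})
give
\be
A+cu\geq0,\qquad h_-+(A+cu)\,\alpha\geq0 .
\label{adm2}
\ee
Let
\be
W(\n)\equiv\min_{\alpha\leq\alpha_0\leq\pi}
\left[h_-(\n_0)+(A+cu)(\alpha_0-\alpha)\right],\qquad F\equiv W+sY .
\label{W}
\ee
Here $\n_0$ has the angles $(\chi,\alpha_0)$, so it runs over the earlier
points of the vacuum orbit through $\n$.

The choice $\n_0=\n$ shows that $W\leq h_-\leq0$. For fixed $\n_0$, the sum of
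the bracket in (\ref{W}) and $sY=s\sin\chi\sin\alpha$ is concave in
$\alpha\in[0,\alpha_0]$. This sum is non-negative at $\alpha=\alpha_0$ because
$h_-\geq-sY$, and at $\alpha=0$ because of (\ref{adm2}). Consequently,
\be
0\leq F\leq sY .
\label{Fb}
\ee
For $Y>0$, $W$ is the minimum of a continuous function over a continuously
varying interval, so it is continuous. By (\ref{Fb}), $F$ extends to a
continuous function on the whole sphere which is odd in $Y$.

\medskip\noindent
{\it 2). Vacuum gaps.}
When $\n$ moves forward on its vacuum orbit, the range of $\n_0$ in (\ref{W})
grows. Therefore $\Delta W\leq(A+cu)\Delta t$. In vacuum eq.~(\ref{bloch})
gives
\be
s\dot Y=-cu-Z,\qquad \dot\beta=-c-\frac{sZX}{\rho^2}.
\label{vacder}
\ee
The first of these equations yields $\Delta F\leq\int(A-Z)\,dt$, as required.

\medskip\noindent
{\it 3). Thin layers.}
We must show that $F-\mu\beta=W-h$ does not increase with $\beta$ at fixed
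$Z$. This function is continuous, so it is enough to prove that its upper
right derivative is non-positive at each point with $Y>0$. Since $W\leq h_-$,
there are three cases.

(i) $W=0\leq h$ at the point. Then $\mu\geq s\rho\sin\beta/\beta\geq
s\rho\cos\beta$, that is, $\partial h/\partial\beta\geq0$. The claim follows
because $W\leq0$ everywhere.

(ii) $W=h$ at the point. The claim follows because $W-h\leq0$ everywhere.

(iii) $W<h_-$ at the point. The minimum in (\ref{W}) is then reached at some
$\n_0\neq\n$ with $h(\n_0)<0$, and hence $Y_0>0$. By (\ref{vacder}), on the
vacuum orbit
\be
A+cu-\dot h=M\equiv a-Z+\frac{\mu sZX}{\rho^2},\qquad a\equiv A+\mu c .
\ee
The minimum is interior, so $M(\n_0)=0$.

Let us use $(Z,u)$ as coordinates, with $X=(u+cZ)/s$ and $dt=dZ/(sY)$. Keeping
$Z_0$ and $Z$ fixed, we have for all nearby $u$
\be
W-h\leq J(u)\equiv\int_{Z_0}^{Z}\frac{M\,dZ'}{sY},
\ee
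with equality at the point considered. The variable $u$ decreases when $\beta$
increases, so we need $dJ/du\geq0$. Using $Y^2=\rho^2-X^2$ we find
\be
\frac{dJ}{du}=\int_{Z_0}^{Z}\frac{N\,dZ'}{s^2Y^3},\qquad
N(X,Z)\equiv(a-Z)X+\mu sZ .
\ee
It remains to check that $N\geq0$ on the arc from $\n_0$ to $\n$.

First, $h(\n_0)<0$ implies $\mu<s\rho_0$. For $Z_0\leq0$ this would give
$M(\n_0)\geq a+|Z_0|(1-s^2)>0$, a contradiction. So $Z_0>0$. Both $Z$ and $X$
increase along the arc, since $\dot Z=sY$ and $\dot X=cY$.

Consider a point of the arc with $X\geq0$. By (\ref{ad}), an admissible line
also obeys $A+\mu v\geq\zeta_{ad}(v)$ for $v>0$. For $v=c+sZ/\rho$ we have
$\zeta_{ad}=Z$, and this inequality reads $N(\rho,Z)\geq0$. Furthermore,
$N(0,Z)\geq0$. Since $N$ is linear in $X$, it is non-negative for
$0\leq X\leq\rho$.

Consider now a point with $X<0$. If $Z\geq a$, both terms of $N$ are
non-negative. If $Z<a$, we use $X_0\leq X<0$ and $M(\n_0)=0$:
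\be
(a-Z)|X|\leq(a-Z_0)|X_0|=\mu sZ_0\frac{X_0^2}{\rho_0^2}\leq\mu sZ .
\ee
So $N\geq0$ in all cases.

\medskip\noindent
{\it 4). Arbitrary profile.}
The reflection $Y\to-Y$ reverses both rotations, keeps $Z$ and changes the
sign of $F$. Therefore steps 2 and 3 prove (\ref{goal}) also for $Y\leq0$, and
hence for any finite sequence of gaps and thin layers.

For a general profile, divide the ray into small cells and compress the matter
of each cell into one layer. As the cells shrink, the phase
$\Phi(t)=\int^tv\,dt'$ of the layered profile converges uniformly to that of
the original one. In the frame rotated by $\Phi$ around the $Z$ axis,
(\ref{bloch}) is a linear equation whose coefficients are bounded, Lipschitz
functions of $\Phi$ only. By Gronwall's inequality the solutions converge
uniformly. Since $F$ is continuous, (\ref{goal}) holds in the limit.

Thus $F+\int^t(Z-A-\mu v)\,dt'$ is non-increasing on each ray. Multiplying its
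differential by $G$ and integrating by parts we obtain
\be
\av Z-A-\mu\bar v\leq\av{\xi F}\leq s\,\epsilon .
\ee
The same holds for the solution $-\n$. The infimum over the admissible lines
gives $|\av Z|\leq\Gamma(\bar v)+s\epsilon$, which is (\ref{main}).

\medskip\noindent
{\it 5). Saturation.}
Consider weighted means of two points, each being a comb point or $(0,c)$. The
supremum of their heights at the abscissa $v$ is a bounded concave function on
$[0,\infty)$, and so it is non-decreasing. Its supporting lines are
admissible. Hence it equals $\Gamma(v)$ for $v>0$.

Choose such a pair with the mean close to $(v,\Gamma(v))$. Take a source of
fixed smooth shape with compact support, and let its size tend to infinity.
Fill two consecutive parts of it, having the required weights, with whole
numbers of periods of the two media. Rotations around two non-parallel axes
generate all rotations. So, a finite set of gaps and layers connects the first
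periodic solution with the second, and another set connects the second with
${\bf b}$. These insertions do not depend on the size of the source and drop
out of the averages. Therefore $(\bar v,\av Z)$ tends to the chosen mean. By
step 4 the layers can be given a small finite thickness. This completes the
proof.

\subsection{Oscillation contribution at high energies}

The bound can be put in a closed form. Define
\be
\kappa\equiv\min_{0<\beta\leq\pi/2}\beta^2\left(\cot^2\beta+\frac13\right)
=0.6928 .
\label{kappa}
\ee
The minimum is at $\beta_*=1.27$.

In (\ref{mg}) we have $\gamma^2\geq\alpha^2/3$ and $\alpha\cot\alpha\leq1$.
Let $v=\beta/\alpha$ and $y\equiv v/\sqrt\kappa$. For $\beta\leq\pi/2$ we have
$m\geq\alpha\cot\beta\geq0$, and therefore $R\leq y$. For $\beta>\pi/2$ the
Cauchy--Schwarz inequality gives
\be
R^2\leq c^2+\frac1{\gamma^2}\leq c^2+\frac{12v^2}{\pi^2}\leq c^2+y^2 .
\ee
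Hence for all combs
\be
\zeta\leq\sqrt{1-\frac{s^2}{1+y^2}}\leq1-\frac{s^2}{2}\,\varphi(y),
\label{maj}
\ee
where $\varphi=1/(1+y^2)$ for $y\geq1$, and $\varphi=1-y/2\leq1/(1+y^2)$ for
$y\leq1$. The right-hand side of (\ref{maj}) is concave and increasing, and at
$v=0$ it exceeds $c$. Its tangents are admissible, so it bounds $\Gamma$ from
above. From (\ref{main}) we get for any profile
\be
\Delta P\geq\frac14\cos2\theta\,\sin^22\theta\,
\frac{\kappa\,\eta^2}{1+\kappa\,\eta^2}-\frac\epsilon4\sin4\theta,
\qquad \eta\leq\kappa^{-1/2}=1.20 .
\label{closed}
\ee
This is the profile-independent counterpart of (\ref{hs}).

The constant $\kappa$ cannot be increased. Indeed, for $\beta=\beta_*$ and
$\alpha=\beta_*\eta$, eq.~(\ref{zetaR}) gives
$1-\zeta=\kappa s^2\eta^2/2+O(\eta^3)$. Thus, for $\epsilon\to0$,
\be
\lim_{\eta\to0}\frac{\inf\Delta P}{\Delta P_{ad}}=\kappa .
\ee

The gain over the adiabatic conversion is already present at solar energies.
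For $\bar v=1.803$ (boron neutrinos of 10 MeV, see sec.~6), the comb with
$\alpha=0.8$ has layers 85 km apart. It gives $\zeta=0.885$, whereas
$\zeta_{ad}=0.838$. This example and (\ref{closed}) place
$\inf\Delta P/\Delta P_{ad}$ between 0.45 and 0.71 for $\epsilon\to0$.

Notice that the extension of the source is essential. For a point source, a
finite set of layers turns $\nu_e$ into pure $\nu_2$, and $\Delta P=0$.

\section{Density with a small dispersion}

The combs are extreme profiles which are not expected in the Sun. For
moderate variations of density a much stronger bound holds. Let
$\sigma_V^2\equiv\av{(V-\bar V)^2}$. It includes both the smooth decrease of
density across the source and all fluctuations. Define
\be
\omega^2\equiv(\bar v-c)^2+\frac{\sigma_V^2}{k^2}+\epsilon^2,\qquad
C^2\equiv\frac{\omega^2}{\omega^2+s^2}.
\ee
We average the second of eqs.~(\ref{bloch}) and use
$\av{\dot Y}=-\av{\xi Y}$, as in the proof of the Cram\'er--Rao inequality:
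\be
s\av Z=\av{(v-c)X+\xi Y}.
\ee
By the Cauchy--Schwarz inequality,
$s^2\av Z^2\leq\omega^2\av{X^2+Y^2}=\omega^2(1-\av Z^2-\sigma_Z^2)$, where
$\sigma_Z^2$ is the variance of $Z$. That is,
\be
\frac{\av Z^2}{C^2}+\sigma_Z^2\leq1 .
\label{ell}
\ee

Fluctuations of density also modulate the emissivity. To include this, let the
true distribution of sources be $(1+\delta)G$. Here $G$ is its smooth part,
which is still used in all averages, and $\delta$ is an arbitrary function
with $\av\delta=0$ and $\av{\delta^2}=\sigma_\delta^2$. In (\ref{prob}),
$\av Z$ is then replaced by $\av{(1+\delta)Z}$. Its modulus is at most
$|\av Z|+\sigma_\delta\sigma_Z$, which by (\ref{ell}) does not exceed
$(C^2+\sigma_\delta^2)^{1/2}$. So, {\it for every profile}
\be
\left|P-\frac12\right|\leq
\frac c2\sqrt{\frac{\omega^2}{\omega^2+s^2}+\sigma_\delta^2}\ .
\label{var}
\ee

For $\sigma_V,\sigma_\delta,\epsilon\to0$ the square root equals
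$|\cos2\theta_m|$. The bound is then saturated by a uniform core with an
adiabatic exit. Away from the resonance all three corrections are quadratic.
Up to these corrections, the adiabatic probability is the lowest possible one
above the resonance, and the highest possible one below it. The correlation
length of the fluctuations does not enter, so the bound also covers parametric
resonance.

\section{Inclusion of the 1-3 mixing}

In the usual approximation $\nu_3$ decouples, and
\be
P_{ee}=\cos^4\theta_{13}\,P+\sin^4\theta_{13},
\label{dec}
\ee
where $P$ is calculated with the potential $V\cos^2\theta_{13}$. The results
above then apply directly. Let us show that an analogue of (\ref{var}) holds
without this approximation. We take $\delta=0$.

The Hamiltonian is $H=H_{vac}+V\Pi$, with $\Pi=|\nu_e\rangle\langle\nu_e|$. Let
$\lambda_j$ and $|j\rangle$ be its eigenvalues and eigenstates at $V=\bar V$,
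with phases such that $\langle j|\nu_e\rangle=\sqrt{p_j}$. Let $\psi_i(x)$ be
the solution which leaves the Sun as $\nu_i$. The fraction of $\nu_i$ in the
flux is $f_i=\av{\psi_i^\dagger\Pi\psi_i}$. We define $T_{ij}$ as the source
average of $|\langle j|\psi_i\rangle|^2$. The rows and columns of $T$ sum to
one.

As in the proof of the adiabatic theorem~\cite{kato}, we write the oscillating
part of $\Pi$ as a commutator. The Hermitian matrix
\be
K_{jl}=\frac{i\sqrt{p_jp_l}}{\lambda_j-\lambda_l}\quad(j\neq l),\qquad K_{jj}=0,
\ee
satisfies $\Pi+i[H(\bar V),K]={\rm diag}(p_j)$. Averaging the identity
$\partial_x(\psi^\dagger K\psi)=i\psi^\dagger[H,K]\psi$ and integrating by
parts, we get
\be
f_i=\sum_jT_{ij}p_j+\av{\psi_i^\dagger Q\psi_i},\qquad
Q\equiv i(V-\bar V)[\Pi,K]+k\xi K .
\ee
Since $\av Q=0$, the matrix $\psi_i\psi_i^\dagger$ in the last term can be
replaced by $\psi_i\psi_i^\dagger-|i\rangle\langle i|$. The trace of the square
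of this difference has the average $2(1-T_{ii})$. The Cauchy--Schwarz
inequality then gives Parke's formula with an explicit error:
\be
\Big|f_i-\sum_jT_{ij}p_j\Big|\leq\Omega\sqrt{1-T_{ii}},\qquad
\Omega^2\equiv2\av{{\rm Tr}\,Q^2}.
\label{parke}
\ee
Using ${\rm Tr}\,\Pi K=0$ and ${\rm Tr}\,[\Pi,K]K=0$ we find
\be
\Omega^2=4\sigma_V^2\sum_jp_j
\Big(\sum_{l\neq j}\frac{p_l}{\lambda_j-\lambda_l}\Big)^2
+\frac2{L^2}\sum_{j\neq l}\frac{p_jp_l}{(\lambda_j-\lambda_l)^2}.
\ee

For solar neutrinos above the 1-2 resonance, $p_2>p_1$ and $p_2>p_3$. Let
$\tau\equiv1-T_{33}$, which measures the transitions to and from the third
level. Then $T_{13}\leq\tau$. With $t_1\equiv1-T_{11}$, eq.~(\ref{parke}) gives
\be
f_1\geq p_1+(p_2-p_1)t_1-\Omega\sqrt{t_1}-\tau,\qquad
f_3\leq p_3+\tau+\Omega\sqrt\tau .
\ee
In terms of $w_i\equiv|U_{ei}|^2$, which obey $w_1>w_2>w_3$, the probability is
$P_{ee}=w_2+(w_1-w_2)f_1-(w_2-w_3)f_3$. Minimizing over $t_1$ we obtain
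\be
P_{ee}\geq\sum_iw_ip_i-\frac{(w_1-w_2)\,\Omega^2}{4(p_2-p_1)}
-(w_1-w_3)\,\tau-(w_2-w_3)\,\Omega\sqrt\tau .
\label{three}
\ee
The first term is the exact $3\nu$ adiabatic probability at the mean density.
The 1-2 transitions can be arbitrarily strong.

Eq.~(\ref{three}) is useful only if $\tau$ is small, and this does restrict
the profile. A standard estimate gives a sufficient condition. Let
$V\leq V_{max}$, and let the total variation of $V$ on any ray be at most
${\cal V}$. Each eigenvalue is shifted by matter by an amount between 0 and
$V$. So, the third level is separated from the others by at least
\be
\Lambda\equiv\frac{\min(|\Delta m^2_{31}|,|\Delta m^2_{32}|)}{2E}-V_{max},
\ee
which we assume to be positive. The perturbation formula for eigenstates gives
$\|\partial_V|3\rangle\|\leq\sqrt{p_3}/\Lambda$ at each $V$, and consequently
$\sqrt{p_3}\leq\sin\theta_{13}\,e^{V/\Lambda}$. Propagation at fixed $V$
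preserves the angle between $\psi_3$ and the local third eigenstate. The angle
between $\psi_3$ and the eigenstate at $\bar V$ is therefore at most the length
of the path traced by the eigenstate from the exit to the production point,
and then to $\bar V$. This gives
\be
\sqrt\tau\leq\sin\theta_{13}\,e^{V_{max}/\Lambda}\;
\frac{{\cal V}+\sigma_V}{\Lambda}.
\label{tau}
\ee

\section{Boron neutrinos: spectrum distortion and $\Delta m^2$}

We use the central values (\ref{juno}), $\sin^2\theta_{13}=0.022$ and
$L=0.03R_\odot$. From the SSM density profile we take only two moments, as
tabulated in~\cite{hls}:
\be
\bar V=6.81\cdot10^{-12}~{\rm eV},\qquad \sigma_V/\bar V=0.10 .
\label{ssm}
\ee
Including the factor $\cos^2\theta_{13}$, this gives
$\bar v=1.803\,(E/10~{\rm MeV})$. The table follows by direct substitution
into (\ref{closed}) and (\ref{var}), in the approximation (\ref{dec}). The
entries obtained from (\ref{var}) change by less than $10^{-4}$ if $L$ is three
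times smaller.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$E$ & $\eta$ & adiabatic & eq.~(\ref{var}) & eq.~(\ref{var}) & eq.~(\ref{closed})\\
(MeV) & & value at $\bar V$ & $\sigma_V/\bar V=0.1$ & $\sigma_V/\bar V=0.2$ & any $\sigma_V$\\
 & & & $\sigma_\delta=0$ & $\sigma_\delta=0.2$ & $\sigma_\delta=0$\\
\hline
3  & 1.85 & 0.4489 & 0.4469 & 0.426 & --\\
5  & 1.11 & 0.3878 & 0.3867 & 0.376 & 0.327\\
7  & 0.79 & 0.3497 & 0.3489 & 0.341 & 0.314\\
10 & 0.55 & 0.3214 & 0.3209 & 0.315 & 0.304\\
14 & 0.40 & 0.3062 & 0.3060 & 0.301 & 0.298\\
\hline
\end{tabular}
\caption{The adiabatic day-time probability $P_{ee}$ for the boron neutrinos
and three lower bounds on $P_{ee}$. The non-oscillatory value is 0.2909.}
\end{table}

\noindent
{\it 1). Oscillation contribution.}
At 10 MeV the adiabatic probability exceeds the non-oscillatory one by 10.5\%.
For a smooth source and any profile with the moments (\ref{ssm}), the excess
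is at least 10.3\%.

In the full $3\nu$ bound (\ref{three}) we have at this energy
$\Omega\approx0.058$ and $p_2-p_1\approx0.82$. Consider any profile which
decreases with radius, possibly by jumps, from $V_{max}\leq10^{-11}$ eV. Then
${\cal V}\leq2V_{max}$, and (\ref{tau}) gives $\tau<10^{-3}$. For either mass
ordering, $P_{ee}$ can be below the adiabatic value by at most 0.002.

\medskip\noindent
{\it 2). The upturn.}
The final SNO analysis~\cite{sno} gives the day-time probability
\be
P_{ee}(10~{\rm MeV})=0.317\pm0.016\,(stat)\pm0.009\,(syst).
\label{sno}
\ee
This number comes from a fit with $P_{ee}$ quadratic in energy, and our use of
it shares that assumption. According to the table, a probability which is flat
between 5 and 10 MeV must exceed 0.386. This is $3.8\sigma$ above (\ref{sno}).
With doubled $\sigma_V$ and 20\% fluctuations of the emissivity, the
difference is still $3.2\sigma$. The errors in (\ref{juno}) shift the bound at
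5 MeV by only about 0.002. Density noise is known to flatten the spectrum by
raising it towards $1/2$~\cite{noise26}. Our bound shows that no structure
with these moments can flatten it at the observed level.

\medskip\noindent
{\it 3). Upper bound on $\Delta m^2$.}
At $3\sigma$, eq.~(\ref{sno}) gives $P_{ee}<0.372$. For
$\sigma_V/\bar V=0.1$ and $\sigma_\delta=0$, eq.~(\ref{var}) then requires
$C>0.567$, or $\bar v>1.01$. Thus,
\be
\Delta m^2<1.32\cdot10^{-4}~{\rm eV}^2\,
\left(\frac{\bar V}{6.81\cdot10^{-12}~{\rm eV}}\right).
\label{dm}
\ee
The coefficient becomes $1.4\cdot10^{-4}$ eV$^2$ if $\sin^2\theta$ is lowered
by three JUNO standard deviations. This is below the limit of~\cite{hs} because
of the newer data, and it is weaker than the limits from fits with the SSM
profile~\cite{sk,nufit}. The new point is that it needs neither adiabaticity
of the 1-2 conversion nor the shape of the profile. With $\Delta m^2$ from
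(\ref{juno}), it means that the mean electron density in the boron neutrino
source exceeds 0.56 of the SSM value.

\section{Conclusions}

\noindent
1. For two neutrinos and an extended source, the strongest conversion at a
given mean density is determined exactly by eq.~(\ref{main}). It is approached
with periodic thin layers, and the adiabatic probability is not a lower bound.

\medskip\noindent
2. No density profile removes the oscillation contribution. At high energies
its smallest value is $\kappa=0.693$ times the adiabatic result (\ref{hs}).

\medskip\noindent
3. Above the resonance, the probability can fall below the adiabatic value
only by terms quadratic in the dispersions of density and emissivity and in
the inverse size of the source. For the standard moments the margin is
$4\cdot10^{-4}$ at 10 MeV. With three neutrinos, transitions involving the
third level must also be small, as quantified in (\ref{three}).

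\medskip\noindent
4. If future measurements find no upturn, small-scale structure of the Sun
will not explain this through the 1-2 conversion, unless the fluctuations in
the core are very large. The remaining possibilities are a different mean
density, transitions to $\nu_3$, or new neutrino physics.

\end{document}
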